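\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Rim}{\mathcal{R}}

\numberwithin{equation}{section}
\newenvironment{Plain}{\refstepcounter{equation}\par\vspace{0.4cm}
\noindent{\bf (\theequation)}\ }{\par\vspace{0.4cm}}
\newenvironment{Thm}{\begin{Plain}{\sc Theorem: }\itshape}{\end{Plain}}
\newenvironment{Prop}{\begin{Plain}{\sc Proposition: }\itshape}{\end{Plain}}
\newenvironment{Lem}{\begin{Plain}{\sc Lemma: }\itshape}{\end{Plain}}
\newenvironment{Cor}{\begin{Plain}{\sc Corollary: }\itshape}{\end{Plain}}
\newenvironment{Defn}{\begin{Plain}{\sc Definition: }\itshape}{\end{Plain}}
\newenvironment{Rmk}{\begin{Plain}{\sc Remark: }}{\end{Plain}}
\newenvironment{Pf}[1][]{\par\noindent{\sc Proof#1:} }
{\quad$\blacksquare$\par\vspace{0.4cm}}
\title{Geometric monodromy and the basic classes of fibre sums}
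\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Smith and Stipsicz proved that a Lefschetz fibration with a section
of square $-1$ is not a fibre sum, and Usher extended this to all fibrations
of non-minimal four-manifolds. We show that any Seiberg--Witten basic class
other than $\pm K$ has the same effect. The only exceptions are sums of two
fibrations of conic type, which have $c_1^2=0$ and do occur. The proof turns
an extra basic class into a system of curves invariant under the monodromy of
a summand. As an application we find, in each genus $g\geq 3$, infinitely many
indecomposable Lefschetz fibrations on simply connected minimal four-manifolds.
\end{abstract}

\section{Introduction}

In this paper a Lefschetz fibration is a map $f:X\to\sss^2$ from a closed
oriented four-manifold whose critical points are modelled, in oriented complex
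charts, on $(z_1,z_2)\mapsto z_1z_2$. We assume that the smooth fibre $F$ is
connected of genus $g\geq2$ and that no fibre has a spherical component. The
total space is symplectic, with canonical class $K$. A fibre sum
$X_1\sharp X_2$ is \emph{non-trivial} if both summands have critical points,
and $f$ is \emph{indecomposable} if it is not such a sum.

Smith \cite[Theorem 1.1]{Smith} and Stipsicz \cite{Stipsicz} showed that a
section of square $-1$ makes a fibration indecomposable. Usher \cite{Usher}
proved Stipsicz's conjecture that any exceptional sphere will do, so that
non-trivial fibre sums are minimal; Baykur \cite{Baykur} gave a short second
proof. When $b_+>1$, an exceptional sphere is one source among many of
Seiberg--Witten basic classes other than $\pm K$. Our main result treats all
such classes. Say that a fibration is \emph{of conic type} if it contains an
embedded symplectic sphere $Z$ with $Z^2=0$ and $Z\cdot F=2$. Its total space
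is then a blown-up ruled surface.

\begin{Thm}\label{main}
Let $X=X_1\sharp X_2$ be a non-trivial fibre sum with $b_+(X)>1$. Unless both
summands are of conic type, the Seiberg--Witten invariant of $X$ vanishes on
every spin$^c$ structure except the canonical one and its conjugate. In
particular this holds whenever $c_1^2(X)\neq0$.
\end{Thm}

There is no hypothesis on the gluing map, or on the fundamental groups or
Betti numbers of the summands. The exception cannot be removed: Fintushel and
Stern \cite{FS} showed that knot surgery on an elliptic surface, using a fibred
knot, gives a fibre sum of two blown-up ruled surfaces, and these manifolds can
have arbitrarily many basic classes. In terms of Taubes' Gromov invariant
$\Gr$ we obtain a criterion valid for every $b_+$.

\begin{Cor}\label{criterion}
Let $f:X\to\sss^2$ be a Lefschetz fibration, and suppose $\Gr(A)\neq0$ for a
class with $0<A\cdot F\leq g-1$. If either $A^2<0$ or $c_1^2(X)\neq0$, then
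$f$ is indecomposable.
\end{Cor}

The theorem of Smith and Stipsicz is the case $A\cdot F=1$, $A^2=-1$. The new
content lies in the range $b_+>1$; for $b_+=1$ we deduce the corollary from
Usher's theorem.

The closest earlier results are gluing formulae. Morgan, Szab\'o and Taubes
\cite{MST} treat classes which pair extremally with the fibre. For the other
classes, Mu\~noz and Wang \cite{MW}, and Jabuka and Mark \cite{JM} in Heegaard
Floer theory, prove vanishing theorems when the summands satisfy simple type
hypotheses. What vanishes there is the \emph{sum} of the invariants over
classes differing by rim tori. Particular fibre sums are computed in
\cite{FS}. The main difficulty in (\ref{main}) is to rule out cancellation
within those sums, and this is where the fibration is used. We show that an
extra basic class produces two disjoint families of holomorphic curves in a
summand. They divide each smooth fibre into two parts of fixed Euler
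characteristic, so the dividing curves are invariant under the monodromy. This
contradicts the second theorem of \cite{Smith}.

Indecomposable fibrations without sections of square $-1$ exist in every genus
\cite{BHM}, and Akhmedov and Monden \cite{AM} proved that one with minimal
total space exists in genus two. Minimal examples are beyond the reach of
Usher's criterion, but (\ref{main}) detects many.

\begin{Cor}\label{examples}
For all $g\geq3$ and $k\geq1$ there is an indecomposable Lefschetz fibration
of genus $g$ whose total space is simply connected and minimal, with
$c_1^2=6k$.
\end{Cor}

Our use of degenerating curves follows Usher \cite{Usher}. The bookkeeping of
rim tori in curve counts goes back to Ionel and Parker \cite{IP}, and the
branched covers of Section 4 are a version of the Kodaira--Parshin
construction. The analytic results that we quote are stated where they are
first needed.

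\section{Dividing the fibre}

Let $G$ be a closed oriented surface of genus $g\geq2$ and $L$ a flat unitary
line bundle over it. A \emph{subsurface} $S\subset G$ is compact with smooth
boundary, and is neither empty nor all of $G$. It may be disconnected. Write
$S'$ for the closure of its complement, $n(S)$ for the number of its components
on which $L$ is trivial, and $r(S)$ for the rank of $H_1(S;L)\to H_1(G;L)$.
Similarly $n(G)$ is $1$ if $L$ is trivial and $0$ otherwise. These numbers are
the same for $L$ and $L^{-1}$. For an integer $d$ we always write
$d'=2g-2-d$.

\begin{Lem}\label{ranks}
\begin{itemize}
\item[(a)] $r(S)=-\chi(S)+n(S)-n(S')+n(G)$. Hence
$r(S)+r(S')=2g-2+2n(G)$.
\item[(b)] If a class in $H_d(S^d;L^{\boxtimes d})$ is invariant under
permutation of the factors and has non-zero image in
$H_d(G^d;L^{\boxtimes d})$, then $r(S)\geq d$.
\item[(c)] Let $\pi:\tilde G\to G$ be a cyclic triple cover which is trivial
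outside $d\geq1$ disjoint discs in $S$ and has three branch points in each
disc. Let $S_*$ be the union of the components of $S$ which contain a disc.
With coefficients in $\pi^*L$,
$$r(\pi^{-1}S)=9d+3d'+4n(G)-3r(S')-2n(S_*).$$
\end{itemize}
\end{Lem}

\begin{Pf}
The space $H_1(S;L)$ has dimension $-\chi(S)+n(S)$. The kernel of its map to
$H_1(G;L)$ is $H_2(G,S;L)/H_2(G;L)$, which by duality has dimension
$n(S')-n(G)$. This gives (a). Since $S$ is homotopy equivalent to a graph,
$H_d(S^d;L^{\boxtimes d})=H_1(S;L)^{\otimes d}$. Permutations act with signs,
so the invariant part is $\Lambda^dH_1(S;L)$, and (b) follows.

In (c), each component of $S_*$ has connected preimage, on which $\pi^*L$ is
trivial exactly when $L$ is trivial downstairs. Every other component of $S$
or $S'$ has three disjoint lifts. By (a),
$r(\pi^{-1}S')=3r(S')+2n(S_*)-2n(G)$. Now apply the second formula of (a) to
$\tilde G$, for which $-\chi(\tilde G)=9d+3d'$.
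\end{Pf}

Define the \emph{essential part} $S^e$ of $S$ as follows. Discard the
components contained in discs, cap every null-homotopic boundary circle of the
remaining ones by the disc it bounds, and then discard all annuli.

Let $X\to\sss^2$ be a Lefschetz fibration with a critical point, and let
$\Omega\subset\sss^2$ be the complement of small open discs about the critical
values. Smith \cite[Theorem 1.3]{Smith} proved that the monodromy preserves no
non-empty system of disjoint essential simple closed curves up to isotopy. We
use this in the following form. Given disjoint compact sets $U,U'\subset X$,
call a subsurface $S$ of a fibre $F_t$ \emph{dividing} if it misses $U'$ and
its interior contains $U\cap F_t$.

\begin{Prop}\label{rigid}
Let $0<d<2g-2$. It is impossible that $-\chi(S^e)\geq d$ and
$-\chi(S'^e)\geq d'$ for every $t\in\Omega$ and every dividing subsurface
$S\subset F_t$.
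\end{Prop}

\begin{Pf}
Suppose the inequalities always hold. The surfaces $S^e$ and $S'^e$ have
essential boundaries and disjoint interiors, so both inequalities are
equalities. Add to $S^e$ all its complementary annuli, and let $\Gamma(S)$ be
the boundary of the result. This is a non-empty system of essential curves.

If one dividing subsurface $S$ lies in the interior of another, $T$, then
$S^e\subset T^e$. The Euler characteristics agree, so the difference consists
of annuli and $\Gamma(S)$ is isotopic to $\Gamma(T)$. Any two dividing
subsurfaces contain a third, so $\Gamma$ depends only on $t$. In a local
trivialisation, a subsurface which divides $F_t$ also divides the nearby
fibres. Thus $\Gamma$ is locally constant over $\Omega$, and so is invariant
under the monodromy. This contradicts Smith's theorem.
\end{Pf}

\section{Curves in a fibre sum}

Let $Y$ be a closed symplectic four-manifold. We identify $H^2(Y)$ with
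$H_2(Y)$, and all almost complex structures are tame. A \emph{curve} is a
finite sum of irreducible holomorphic curves with positive multiplicities. A
class is \emph{effective} if it contains a curve, and \emph{nef} if it is
non-negative on all curves. The invariant $\Gr(A)$ counts disjoint unions of
embedded curves. The weight of a union is the product of the weights of its
components, and a regular rigid component of positive square is weighted by
its sign. For $b_+(Y)>1$ we use the following results of Taubes \cite{Taubes}.

\begin{Plain}\label{taubes}
The number $\Gr(A)$ is the Seiberg--Witten invariant of the canonical spin$^c$
structure twisted by $A$. It is non-zero for finitely many $A$, including $0$
and $K$. We have $\Gr(K-A)=\pm\Gr(A)$, with a sign independent of $A$. If
$\Gr(A)\neq0$, then $A\cdot(K-A)=0$ and $A$ is effective for every $J$.
Finally, the proof of invariance is local: along a path $J_s$, any open and
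closed subset of the space of pairs $(s,\ J_s\mbox{-curve in the class }A)$
has the same count at both ends.
\end{Plain}

Gromov compactness holds for $C^0$-convergent structures \cite{IS}, and gives:

\begin{Plain}\label{compact}
Fix $J$ and an area bound. If $J'$ is sufficiently $C^0$-close to $J$, every
$J'$-curve within the bound lies close to a homologous $J$-curve.
\end{Plain}

Now let $Y$ be the symplectic sum \cite{Gompf} of $Y_1$ and $Y_2$ along a
connected surface $G$ of genus $g\geq2$ and square zero. Collapsing the circles
of the neck $G\times\sss^1$ gives a map $H_2(Y)\to H_2(Y_1\cup_GY_2)$. Its
kernel $\Rim$ is generated by the \emph{rim tori} $\gamma\times\sss^1$. Write
$A\sim(C_1,C_2)$ if $A$ maps to $C_1+C_2$ with $C_i\in H_2(Y_i)$. The pair is
determined up to multiples of $(G,-G)$, and $C_i\cdot G=A\cdot G$. If also
$B\sim(D_1,D_2)$, then
\begin{equation}\label{product}
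A\cdot B=C_1\cdot D_1+C_2\cdot D_2,\qquad K\sim(K_1+G,K_2+G),
\end{equation}
where $K_i$ is the canonical class of $Y_i$ (see \cite{IP}).

A pair $(J_1,J_2)$ is \emph{adapted} if near $G$ both are the same product
structure on $G\times\Delta$, with $\Delta$ a disc. Structures which make $G$
holomorphic and agree on it become adapted after a $C^0$-small change; an exact
change near $G$ makes the taming forms products too. We call the curves
$G\times\{z\}$ \emph{slices}. Gluing the discs by $z_1z_2=\lambda$ gives
structures $J_\lambda$ on $Y$. As $\lambda\to0$, curves in a fixed class
subconverge to curves in $Y_1\cup_GY_2$. If the limit does not contain $G$, no
area is left in the neck, and its two halves cut out the same divisor on $G$.

An adapted pair is \emph{generic} if it is so outside the product regions.
Every irreducible curve $Z$ other than a slice is then regular, and moves in a
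manifold of even real dimension at most $Z^2-K_i\cdot Z$, with equality only
if $Z$ is embedded. In particular $Z^2\geq K_i\cdot Z$. By adjunction, either
$Z^2\geq0$, so that $Z$ is nef, or $Z$ is an exceptional sphere. Since the
indices are even, these conclusions persist along generic paths. Suppose that
$C,D$ are effective with $C+D=K_i+aG$, and that $Z$ is a nef component, not a
slice, of a curve in one of these classes. Then
\begin{equation}\label{index}
0\ \leq\ Z^2-K_i\cdot Z\ =\ a\,G\cdot Z-Z\cdot(C+D-Z)\ \leq\ a\,G\cdot Z.
\end{equation}
Equality on the right forces $Z$ to miss all other components, and to have
either multiplicity one or square zero.

\begin{Defn}
A class $A$ is \emph{balanced} for $(J_1,J_2)$ if the following holds whenever
$A\sim(C_1,C_2)$ and $K-A\sim(D_1,D_2)$ with all four classes effective:
$C_i+D_i=K_i+G$, and every component of every curve in these classes has
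positive intersection number with $G$.
\end{Defn}

The four classes are then unique if they exist. By (\ref{compact}), a balanced
class stays balanced for nearby structures.

For the rest of the section $X=X_1\sharp X_2$ is a non-trivial fibre sum along
a fibre $G$, with $b_+(X)>1$. A Lefschetz fibration carries \emph{fibred}
structures, for which the projection is holomorphic. For these, a curve with
$G\cdot Z=0$ is a sum of fibre components, so $Z^2\leq0<K\cdot Z$. Hence every
exceptional sphere $E$ has $G\cdot E\geq1$. Also, by (\ref{taubes}), a class
$A\neq0,K$ with $\Gr(A)\neq0$ has $0<A\cdot G<2g-2$.

Only curves of area at most $9[\omega]\cdot K$ will occur below, and this
bound is understood. By (\ref{compact}), the inequality $Z^2<K\cdot Z$ for
curves with $G\cdot Z=0$ persists near a fibred structure, and such curves
cannot be regular. So a structure on $X_i$ which is close to a fibred one, and
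generic away from a family of smooth fibres or slices, satisfies:

\begin{Plain}\label{vertical}
Every curve $Z$ with $G\cdot Z=0$ is homologous to a positive multiple of $G$.
\end{Plain}

This too is a $C^0$-open condition.

\begin{Lem}\label{zariski}
Let $J$ be a structure on $X_i$ for which $G$ is holomorphic, (\ref{vertical})
holds, and all irreducible curves of negative square are exceptional spheres.
Let $C,D$ be effective classes, positive on $G$, with $C+D=K_i+aG$ for an
integer $a\geq0$.
\begin{itemize}
\item[(a)] $C\cdot D\geq0$.
\item[(b)] If $a\geq1$ and $C\cdot D=0$, then $C$ and $D$ are nef.
\item[(c)] In the situation of (b), suppose that two curves meet whose real
classes are positive multiples of $C$ and of $D$. Then $a=1$ and $X_i$ is of
conic type.
\end{itemize}
\end{Lem}

\begin{Pf}
If two exceptional spheres meet, their sum is nef. So the spheres $E$ with
$m_E=-C\cdot E>0$ are disjoint, and $N=C-\sum m_EE$ is effective or zero, and
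orthogonal to them. It is nef: a sphere $E'$ with $N\cdot E'<0$ would have to
meet one of the $E$, and then $N\cdot(E+E')<0$. Since
$(C+D)\cdot E=a\,G\cdot E-1\geq-1$, each of these $E$ has $D\cdot E\geq0$, and
$D\cdot E>0$ if $a\geq1$. Now $C\cdot D=N\cdot D+\sum m_E\,E\cdot D$ gives (a),
and by symmetry (b).

Let $\Sigma,\Sigma'$ be curves as in (c). Every component of $\Sigma$ is
orthogonal to $D$, so it either misses $\Sigma'$ or lies in it. Hence a whole
connected component of $\Sigma$ lies in $\Sigma'$. Its irreducible components
$Z$ satisfy $Z\cdot C=Z\cdot D=0$. Thus $K_i\cdot Z=-a\,G\cdot Z$, which is
negative by (\ref{vertical}). If some such $Z$ is nef, then $Z\cdot\Sigma=0$
gives $Z^2=0$, and $Z$ is an embedded sphere with $a\,G\cdot Z=2$. Otherwise
all are exceptional, with $a\,G\cdot Z=1$. The equations $Z\cdot\Sigma=0$ then
show that two of them meet exactly once. Smoothing their union again gives a
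sphere $Z$ of square zero with $a\,G\cdot Z=2$.

By McDuff \cite{McDuff}, such a class contains a rational curve through any
given point, for any structure. If $G\cdot Z=1$ and the structure is fibred,
this curve is a section, because no fibre component is rational. But no section
passes through a critical point. So $a=1$ and $G\cdot Z=2$.
\end{Pf}

\begin{Prop}\label{balanced}
Let $A\neq0,K$ have $\Gr(A)\neq0$, and let $(J_1,J_2)$ be a generic adapted
pair satisfying (\ref{vertical}). Then $A$ is balanced. The classes $C_i,D_i$
are nef, and $C_i\cdot D_i=0$.
\end{Prop}

\begin{Pf}
Put $d=A\cdot G$. Degenerate curves in the classes $A$ and $K-A$, and subtract
copies of $G$ from the resulting classes for as long as they stay effective.
We get $A\sim(C_1+jG,C_2)$ and $K-A\sim(D_1+j'G,D_2)$ with $j,j'\geq0$, where
$C_i,D_i$ are effective but $C_i-G$ and $D_i-G$ are not. By (\ref{vertical}),
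all components of curves in the classes $C_i,D_i$ meet $G$ positively. Write
$C_i+D_i=K_i+a_iG$. By (\ref{product}),
\begin{equation}\label{numbers}
a_1+a_2+j+j'=2,\qquad C_1\cdot D_1+C_2\cdot D_2+jd'+j'd=0.
\end{equation}
We may assume $a_2\leq a_1$. The first two steps show that $a_2\geq0$.

\emph{Step 1.} Suppose $a_2=-b<0$. By (\ref{index}) all components on the
second side are exceptional, so $C_2=\sum m_EE$ and $D_2=\sum m'_EE$. These
spheres are disjoint, since $K_2$ is effective and negative on the sum of any
two. Put $e_E=G\cdot E$. The equation $K_2\cdot E=-1$ gives
$m_E+m'_E=1+be_E\leq(1+b)e_E$. Therefore
$$-C_2\cdot D_2=\sum m_Em'_E\leq\frac{1+b}{4}\sum e_E(m_E+m'_E)
=\frac{1+b}{2}(g-1)\leq b(g-1).$$
The same bound holds for $-C_1\cdot D_1$, by this argument if $a_1<0$ and by
(\ref{zariski}) otherwise. So $jd'+j'd\leq b(2g-2)$. If both $j$ and $j'$ were
at least $b$, equality would hold throughout. That gives $j=j'=1$ and
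$a_1=a_2=-1$, contrary to (\ref{numbers}). After exchanging $A$ with $K-A$ if
necessary, we have $j<b$.

Keep $J_1$ fixed, and let $J_2$ vary along any generic adapted path for which
the classes $E$ remain represented by holomorphic spheres. We claim that every
limit of curves in the class $A$, with its slices removed, cuts out the divisor
$\sum m_E(E\cap G)$ from the second side. Indeed its second half $\Sigma_2$
has class $C_2+pG$, and $p\leq j<b$ because $C_1-G$ is not effective. So
$K_2=\Sigma_2+D_2+(b-p)G$, and every exceptional sphere is one of the $E$ and
is a component of $\Sigma_2+D_2$. By (\ref{index}), any other component of
$\Sigma_2$ misses $G$ and all the $E$. Intersecting $\Sigma_2$ with
$G+\sum e_EE$ gives $p=0$. Intersecting it with $E$ then shows that $E$ has
multiplicity $m_E$, which proves the claim.

\emph{Step 2.} We now move this divisor further than the first side can
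follow. The fibration $X_1$ has a non-separating vanishing cycle
\cite{Stipsicz2}. Let $\xi$ be the harmonic one-form on $G$ dual to it. For a
divisor of degree $d$ put $h(\sum x_k)=\sum\int_{x_0}^{x_k}\xi\in\rr/\zz$.
This is a linear co-ordinate of the Abel--Jacobi map.

A $J_\lambda$-curve $\Sigma$ in the class $A$, with its slices removed, defines
a holomorphic map from the annulus $\{z_1z_2=\lambda\}$ to the Jacobian of $G$.
For small $\lambda$ this map is null-homotopic, as its limit extends over a
disc. So $z\mapsto h(\Sigma\cap(G\times\{z\}))$ lifts to the real part of a
holomorphic function, and its mean $\mu(\Sigma)\in\rr/\zz$ over a circle is
independent of the radius. Computing on the second side, Step 1 shows that
$\mu(\Sigma)\to h(\sum m_E(E\cap G))$ as $\lambda\to0$, uniformly along the
path.

Let $\tau$ be a rotationally invariant two-form of integral one, supported in
an annulus in the disc $\Delta$ of the first side. The three-form
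$\xi\wedge\tau$ is dual in $X_1$ to the vanishing cycle, so it equals $d\eta$
for some $\eta$. After subtracting a multiple of the symplectic form and an
exact form, $\eta$ vanishes near $G$ and so defines a form on $X$. Put
$\rho(\Sigma)=\int_\Sigma\eta$. If $\Sigma-\Sigma'=\partial W$, then
$$\rho(\Sigma)-\rho(\Sigma')=\int_\Delta\Big(\int_{W\cap(G\times\{z\})}\xi\Big)
\,\tau(z)\ \equiv\ \mu(\Sigma)-\mu(\Sigma')\pmod\zz .$$
Thus $\rho$ is, up to a constant $c$, a continuous real lift of $\mu$. It is
bounded in terms of $J_1$, $\eta$ and the area of $A$, independently of $J_2$.

Choose $E$ with $m_E>0$, a point of $E\cap G$, and a loop $\gamma$ based there
with $\int_\gamma\xi=1$ which avoids the other such points. Isotope the spheres
to be constant graphs near $G$ \cite[Lemma 2.3]{Gompf}. For $s\in[0,1]$, replace
the chosen graph by that of $z\mapsto\gamma(Ns\beta(|z|))$, where $N$ is large
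and $\beta$ is a cut-off equal to one near zero. These graphs are symplectic
for the product form, since the map has rank at most one. Choose an adapted
path $J_2(s)$ making the spheres holomorphic, and perturb it to be generic; the
spheres persist and move only slightly. A real lift $h_s$ of
$h(\sum m_E(E\cap G))$ then has $h_1-h_0\geq Nm_E-1$.

For small $\lambda$, the number $\rho(\Sigma)-c-h_s$ is within $1/4$ of an
integer, and that integer is locally constant on the space of pairs
$(s,\Sigma)$. Since $\rho$ is bounded, for large $N$ no value is taken at both
$s=0$ and $s=1$. By (\ref{taubes}), $\Gr(A)=0$. This contradiction shows that
$a_2\geq0$.

\emph{Step 3.} Now (\ref{zariski}) and (\ref{numbers}) give $j=j'=0$ and
$C_i\cdot D_i=0$. It remains to exclude $(a_1,a_2)=(2,0)$. In that case
(\ref{index}) shows that all components on the second side are isolated. So
the curves in the class $C_2$ meet $G$ in a compact countable set $Q$. By
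(\ref{zariski})(c), the curves in the class $C_1$ miss those in the class
$D_1$, so by compactness they miss an open disc in $G$. We can cover $Q$ by
finitely many disjoint discs of small total area, so a Hamiltonian
diffeomorphism $\phi$ of $G$ carries $Q$ into that disc.

Compose the gluing map with $\phi$; this does not change $\Gr(A)$. Interpolate
between the two complex structures on $G$ over a bounded piece in the middle
of the neck, keeping both factors of the product holomorphic. Any area left in
the neck as $\lambda\to0$ would add a copy of $G$ to the limit, which $j=0$
forbids. So the two halves of a limit must match under $\phi$, and they cannot.
Hence $a_1=a_2=1$, and nefness follows from (\ref{zariski})(b).
\end{Pf}

\begin{Rmk}\label{minimal}
It follows that $A^2=C_1^2+C_2^2\geq0$. Applied to an exceptional class, this
recovers Usher's theorem on fibre sums when $b_+>1$.
\end{Rmk}

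\section{Counting with twisted coefficients}

Return to a general sum $Y$ of $Y_1$ and $Y_2$ along $G$. To separate the
classes in a coset of $\Rim$, we weight them by a character
$\theta:H_2(Y;\zz)\to U(1)$ of finite order. Let $L$ be the flat line bundle on
$G$ with holonomy $\gamma\mapsto\theta(\gamma\times\sss^1)$. A \emph{matched
pair} consists of embedded curves $\Sigma_i\subset Y_i$ which meet $G$
transversely in the same points.

\begin{Prop}\label{sweep}
Suppose $b_+(Y)>1$, and that $Y_1$ contains no symplectic sphere $Z$ with
$Z^2=0$ and $Z\cdot G=2$. Let $A$ be balanced for a generic adapted pair, with
$d=A\cdot G>0$, $d'>0$ and $\sum_{R\in\Rim}\Gr(A+R)\theta(R)\neq0$.
\begin{itemize}
\item[(a)] There are matched pairs in the classes $(C_1,C_2)$. In each, the
components of $\Sigma_1$ have positive square and those of $\Sigma_2$ have
non-negative square.
\item[(b)] Suppose every curve in the class $C_1$ meets $G$ inside the interior
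of a subsurface $S$. Then there is a matched pair for which the union $S_*$ of
the components of $S$ meeting $\Sigma_1$ has $r(S_*)\geq d$.
\end{itemize}
\end{Prop}

\begin{Pf}
Stratify the compact space of curves in the class $C_i$ by the classes, genera
and multiplicities of the components $Z$, and by their pattern of contact with
$G$. Suppose there are $\ell$ distinct contact points, and order them. For a
generic pair the contact conditions have their expected codimension, and the
evaluation maps from the two sides to $G^\ell$ are transverse; only simple
curves are involved, so this is standard (see \cite[\S6]{CM}). By
(\ref{index}) we have $Z^2-K_i\cdot Z\leq G\cdot Z$ for nef $Z$, and the
inequality is strict for exceptional $Z$. Summing over distinct components, the
real dimension of a stratum is at most
$$\sum(Z^2-K_i\cdot Z)-2\Big(\sum G\cdot Z-\ell\Big)\ \leq\
2\ell-\sum G\cdot Z\ \leq\ \ell .$$

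Two strata can therefore match only if both have dimension $\ell$. Then all
components are nef, embedded, disjoint and transverse to $G$, and a multiple
component has square zero. A component of square zero has
$K_i\cdot Z=-G\cdot Z<0$, so it is a sphere meeting $G$ twice. There are none
in $Y_1$. So the first curve is reduced and $\ell=d$, and then the second is
reduced too. Thus every limit of curves in the classes $A+R$ is a matched pair
of the stated kind. Such limits exist by (\ref{taubes}), which proves (a).

Let $M_i$ be the union of the strata of dimension $\ell=d$. All strata have
even dimension, so the others have dimension at most $d-2$. Hence
$\mathrm{ev}_i:M_i\to G^d$ is an oriented pseudocycle. The matched pairs, with
their points ordered, are the finitely many transverse intersections of these
two pseudocycles.

We now use the simplest case of the gluing theorem of \cite{IP,LR}. If two
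regular curves meet $G$ transversely in the same points, and the evaluation
maps are transverse there, then for small $\lambda$ there is exactly one
$J_\lambda$-curve nearby. It is regular, and its sign is that of the
intersection of the evaluation maps. In our case the glued curves are embedded,
with components of positive square. They account for all $J_\lambda$-curves in
the classes $A+R$, so
\begin{equation}\label{count}
\sum_{R\in\Rim}\Gr(A+R)\,\theta(A+R)=\sum_{\mathrm{matched\ pairs}}
\pm\,\theta(\Sigma_1\sharp\Sigma_2).
\end{equation}

Represent $\theta$ by a cocycle, so that transport in $L$ along a path
$\delta$ is given by $\theta(\delta\times\sss^1)$. A curve in $M_i$ with
contact points $x_k$ gives a two-chain in $Y$ with boundary
$\pm\sum x_k\times\sss^1$. Evaluating $\theta$ on these chains gives flat
sections of $\mathrm{ev}_1^*L^{\boxtimes d}$ and of the dual of
$\mathrm{ev}_2^*L^{\boxtimes d}$. At a matched pair their product is
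$\theta(\Sigma_1\sharp\Sigma_2)$. With these sections the $M_i$ define
permutation-invariant classes in the twisted homology of $G^d$; to see this,
lift to a finite cover and apply \cite{Zinger}. Their intersection number is
$d!$ times (\ref{count}).

In (b), the map $\mathrm{ev}_1$ has relatively compact image in the interior of
$S^d$. Split $M_1$ according to the orbits of the symmetric group on the
components of $S^d$. Some piece has non-zero intersection number with $M_2$,
and so contains the first half of a matched pair. That piece defines an
invariant class in $H_d(S_*^d;L^{\boxtimes d})$ which survives in $G^d$. Now
apply (\ref{ranks})(b).
\end{Pf}

To use (\ref{rigid}) we must turn this bound on rank into a bound on Euler
characteristic. The obstacle is that $L$ may be trivial on a component of
$S_*$. We shall exclude this by applying (\ref{sweep}) a second time, in a
branched cover.

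Let $\Sigma\subset Y$ be an embedded $J$-curve whose components have
non-negative square. After a $C^0$-small change of $J$, a neighbourhood of
$\Sigma$ is a neighbourhood of the zero section in a holomorphic line bundle
$N$. Choose a smooth section $\sigma$ of $N^3$ with simple zeros, near which it
is holomorphic. For small $\varepsilon$ let
$$B=\{w\in N\ :\ w^3=\varepsilon\sigma\}.$$
This smooth surface is holomorphic near the zeros of $\sigma$, and elsewhere
its sheets are $C^1$-close to $\Sigma$. After a further $C^0$-small change, $B$
is holomorphic and $J$ is integrable near it. The equation
$y^3=w^3-\varepsilon\sigma$ defines a cyclic triple cover branched along $B$.
It is trivial outside a thin neighbourhood of $\Sigma$, so it extends to
$\pi:\tilde Y\to Y$. The structure $J$ lifts, and is tamed by a small exact
perturbation of $\pi^*\omega$. The deformation class of $\tilde Y$ does not
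depend on $\varepsilon$, and its real canonical class is $\pi^*(K+2\Sigma)$.

\begin{Lem}\label{cover}
Suppose $b_+(Y)>1$ and that the components of $\Sigma$ have positive square. If
$Z\cdot\Sigma=0$, then
$$\sum_{\pi_*\tilde Z=Z}\Gr_{\tilde Y}(\tilde Z)=
\sum_{Z_1+Z_2+Z_3=Z}\Gr_Y(Z_1)\,\Gr_Y(Z_2)\,\Gr_Y(Z_3).$$
\end{Lem}

\begin{Pf}
Take $J$ generic away from $\Sigma$. The class $\Sigma$ is nef and is positive
on each of its own components, so a curve orthogonal to $\Sigma$ is disjoint
from it. By compactness, such curves of area at most that of $Z$ miss a fixed
neighbourhood of $\Sigma$. Construct the cover well inside that neighbourhood;
by (\ref{compact}) the changes in $J$ create no new such curves. The curves
counted on the left are then exactly the triples of curves in $Y$ of total
class $Z$, one placed in each sheet. Both manifolds have $b_+>1$, so only
zero-dimensional counts occur, and the weights multiply.
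\end{Pf}

\section{An extra basic class divides the fibre}

\begin{Pf}[ of (\ref{main})]
Suppose that $X_1$ is not of conic type and that $\Gr(A)\neq0$ for some
$A\neq0,K$. Finite order characters detect every non-zero element of the group
ring of $H_2(X;\zz)$. So we may apply (\ref{balanced}) and (\ref{sweep})(a) to
$A$ and to $K-A$. We find $C_1^2>0$, $D_1^2>0$ and $C_1\cdot D_1=0$. Hence
$b_+(X_1)>1$, and $K^2=A^2+(K-A)^2>0$.

\emph{Choice of class.} Write $\bar Z$ for the image of a class $Z$ in
$H_2(X_1\cup_GX_2;\rr)$, and consider the convex hull of the $\bar Z$ with
$\Gr(Z)\neq0$. If this were the segment from $0$ to $\bar K$, we would have
$\bar A=x\bar K$ with $0<x<1$, and so $A\cdot(K-A)=x(1-x)K^2\neq0$. We may
therefore choose $A\neq0,K$ so that $\bar A$ is a vertex. By symmetry so is
$\bar K-\bar A$. Choose $\theta$ with
\begin{equation}\label{vertex}
\sum_{\bar Z=\bar A}\Gr(Z)\,\theta(Z)\neq0 .
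\end{equation}
Some coset of $\Rim$ makes a non-zero contribution to this sum, and we take $A$
in that coset. By (\ref{taubes}), the pair $(K-A,\theta^{-1})$ has the same
properties as $(A,\theta)$. Put $d=A\cdot G$.

\emph{The two sets.} Take a fibred structure on $X_1$, and perturb it slightly
and generically over the complement of $\Omega$. Call the result $J^0$. It
satisfies the hypotheses of (\ref{zariski}), and all fibres over $\Omega$ are
holomorphic.

By moving the fibre along a path, we may form $X$ by summing along $G=F_t$ for
any $t\in\Omega$. Choose a generic adapted pair satisfying (\ref{vertical}),
with $J_1$ close to $J^0$. Proposition (\ref{balanced}) gives classes
$C_1,D_1$. They are effective for $J^0$ by (\ref{compact}), and hence nef for
$J^0$ by (\ref{zariski})(b). Any other choices give classes $C_1+cG$ and
$D_1-cG$ with the same properties. Since $(C_1+cG)\cdot D_1=cd'$ and
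$C_1\cdot(D_1-cG)=-cd$ are both non-negative, $c=0$. So $C_1$ and $D_1$ are
independent of $t$ and of the pair.

Let $U\subset X_1$ be the union of all $J^0$-curves with real class $9C_1$, and
let $U'$ be the union of those with real class $9D_1$. These sets are compact,
and they are disjoint by (\ref{zariski})(c). They contain all curves in the
classes $C_1$ and $D_1$ respectively.

Fix $t\in\Omega$ and a dividing subsurface $S\subset G=F_t$. Take $J_1$ so close
to $J^0$ that curves in the classes $9C_1$ and $9D_1$ still meet $G$ in the
interiors of $S$ and $S'$. Applying (\ref{sweep}) to $A$ and to $K-A$ gives
unions of components $S_*\subset S$ and $S'_*\subset S'$ with
\begin{equation}\label{first}
r(S_*)\geq d,\qquad r(S'_*)\geq d'.
\end{equation}
Let $(\Sigma_1,\Sigma_2)$ be the matched pair which defines $S_*$.

\emph{The cover.} Choose the product co-ordinates near $G$ so that the
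$\Sigma_i$ are constant graphs; this requires only a $C^0$-small change of the
$J_i$. Form the triple covers $\tilde X_i$ associated with the $\Sigma_i$,
using the same data near $G$, with $\sigma=1$ there. They glue along
$\tilde G=\pi^{-1}(G)$ to give the cover $\tilde X$ associated with
$\Sigma_1\sharp\Sigma_2$, and the lifted structures are adapted. The map
$\tilde G\to G$ is as in (\ref{ranks})(c). Put $\tilde\theta=\theta\circ\pi_*$;
its line bundle is $\pi^*L$.

Sum $\Gr(\tilde Z)\tilde\theta^{-1}(\tilde Z)$ over all classes with
$\overline{\pi_*\tilde Z}=3(\bar K-\bar A)$. Since $\bar K-\bar A$ is a vertex,
(\ref{cover}) shows that the result is the cube of the sum (\ref{vertex}) for
$(K-A,\theta^{-1})$. So it is non-zero. Now apply the symmetry in
(\ref{taubes}) to $\tilde X$, whose canonical class $\tilde K$ pushes forward
to $3\bar K+6\bar A$. We obtain a class $\tilde A$ with
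$$\overline{\pi_*\tilde A}=9\bar A,\qquad
\sum_{R\in\tilde\Rim}\Gr(\tilde A+R)\,\tilde\theta(R)\neq0 .$$

We claim that $\tilde A$ is balanced. Suppose
$\tilde A\sim(\tilde C_1,\tilde C_2)$ and
$\tilde K-\tilde A\sim(\tilde D_1,\tilde D_2)$, with all four classes
effective. In real homology $\pi_*\tilde C_i=9C_i+c_iG$, where $c_1+c_2=0$.
These classes are effective for $J_i$ by (\ref{compact}). Intersecting with the
nef class $D_i$ gives $c_i\geq0$, so $c_i=0$. In the same way
$\pi_*\tilde D_i=3D_i$. As $\pi_*(\tilde K_i+\tilde G)=9C_i+3D_i$, it follows
that $\tilde C_i+\tilde D_i=\tilde K_i+\tilde G$. A component orthogonal to
$\tilde G$ would project, by (\ref{vertical}), to a positive multiple of $G$.
That is impossible, because $C_i$ and $D_i$ are nef, mutually orthogonal and
positive on $G$. This proves the claim.

Since $b_+(\tilde X_1)\geq b_+(X_1)>1$, there is no symplectic sphere of square
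zero in $\tilde X_1$ \cite{McDuff}. Curves in the class $\tilde C_1$ project to
curves with real class $9C_1$, so they meet $\tilde G$ in the interior of
$\pi^{-1}S$. This remains true, and $\tilde A$ remains balanced, after a small
generic perturbation. So (\ref{sweep}) gives
$r(\pi^{-1}S)\geq\tilde A\cdot\tilde G=9d$. By (\ref{ranks})(c), this is the
first of the inequalities
\begin{equation}\label{second}
3r(S')+2n(S_*)\leq3d'+4n(G),\qquad 3r(S)+2n(S'_*)\leq3d+4n(G).
\end{equation}
The second follows on exchanging $A$ with $K-A$.

\emph{Conclusion.} If $L$ were trivial, then $n(S_*)$ and $n(S'_*)$ would be
positive. So (\ref{second}) would give $r(S')\leq d'$ and $r(S)\leq d$, whereas
$r(S)+r(S')=2g$ by (\ref{ranks})(a). Hence $n(G)=0$. Now (\ref{first}) and
(\ref{second}) give $n(S_*)=n(S'_*)=0$.

Cap the null-homotopic boundary circles of $S_*$ by discs, to obtain
$\hat S_*$. The bundle $L$ is non-trivial on every component of $\hat S_*$, so
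$$-\chi(S^e)\ \geq\ -\chi(\hat S_*)\ =\ \dim H_1(\hat S_*;L)\ \geq\ r(S_*)
\ \geq\ d .$$
Likewise $-\chi(S'^e)\geq d'$. As $t$ and $S$ were arbitrary, this contradicts
(\ref{rigid}).

For the last sentence of the theorem, note that
$c_1^2(X)=\sum(K_i+G)^2$, and that each term is non-negative by Stipsicz's
inequality $c_1^2(X_i)\geq4-4g$ \cite{Stipsicz2}. If $X_i$ is of conic type,
then $b_+(X_i)=1$ and $K_i+G$ is orthogonal to a non-zero class of square zero.
So $(K_i+G)^2=0$.
\end{Pf}

\begin{Pf}[ of (\ref{criterion})]
Suppose $f$ is a non-trivial fibre sum. If $b_+>1$, then (\ref{minimal}) gives
$A^2\geq0$ and (\ref{main}) gives $c_1^2=0$. Suppose $b_+=1$. Then $X$ is
minimal \cite{Usher}, so $\Gr(A)\neq0$ implies $A^2\geq0$ as well as
$A^2\geq K\cdot A$. If $K^2\neq0$, then $K^2>0$ by Stipsicz's inequality. The
class $\kappa=K-2A$ has $\kappa^2\geq K^2>0$ and $\kappa\cdot F\geq0$. So it
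lies in the open positive cone whose closure contains $F$ and $A$. Hence
$\kappa\cdot A>0$, and $K\cdot A=\kappa\cdot A+2A^2>A^2$, a contradiction.
\end{Pf}

\section{Indecomposable fibrations of minimal manifolds}

To prove (\ref{examples}) we first build genus two fibrations which contain a
torus of square zero. Let $\Pi$ be a surface of genus two with boundary circles
$\delta,\delta'$, and write $t_c$ for the positive Dehn twist about $c$. The
twists $t_1,\dots,t_5$ about a standard chain satisfy
$(t_1\cdots t_5)^6=\partial$, where $\partial=t_\delta t_{\delta'}$.

Call $p=t_at_b^{-1}t_{a'}t_{b'}^{-1}$ a \emph{double push} if $a,b,\delta$ and
$a',b',\delta'$ bound disjoint pairs of pants with connected complement. All
double pushes are conjugate, and the inverse of one is another. Suppose a
positive word contains $t_1$ and $t_3$. After conjugation and Hurwitz moves, we
can make it begin or end with $t_bt_{b'}$. Its product with $p$ on that side is
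then positive, and gives the same fibration once $\Pi$ is capped off. In
particular $p\partial$ is a positive word which represents the chain relation
on the closed surface.

\begin{Lem}\label{pushes}
There are double pushes with $p_3p_2p_1=\partial^{-1}$. For every double push
$p$ and every $k\geq1$, the element $p\partial$ is a product of $k$ of its own
conjugates.
\end{Lem}

\begin{Pf}
Cut $\Pi$ along non-separating curves $c_1,c_2,c_3$ into two four-holed
spheres, one containing $\delta$ and the other $\delta'$. Their lantern
relations read
$$t_{u_1}t_{u_2}t_{u_3}=t_\delta t_{c_1}t_{c_2}t_{c_3},\qquad
t_{v_2}t_{v_3}t_{v_1}=t_{\delta'}t_{c_1}t_{c_2}t_{c_3},$$
where $u_i$ encloses $c_i$ and $\delta$, and $v_i$ encloses $c_i$ and
$\delta'$. With indices modulo three, the double pushes
$p_i=t_{c_i}t_{u_i}^{-1}t_{c_{i+1}}t_{v_{i+1}}^{-1}$ satisfy
$p_3p_2p_1=\partial^{-1}$. Hence $p_1^{-1}\partial=(p_3\partial)(p_2\partial)$,
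and the second statement follows by induction.
\end{Pf}

\begin{Pf}[ of (\ref{examples})]
Let $W$ be the double cover of $\sss^2\times\sss^2$ branched over a smooth
curve of bidegree $(6,2)$. It has a genus two fibration, and a fibre of the
other projection is a sphere of square zero which covers the base twice, with
two branch points. Over a disc containing the critical values but not these
branch values, the sphere consists of two sections. The monodromy of their
complement is $(t_1\cdots t_5t_5\cdots t_1)^2$.

Sum two copies of $W$, matching the spheres. The result contains a torus $T$ of
square zero, which covers the base twice with four branch points. Over a
suitable disc, the complement of $T$ has monodromy $w_1w_2$, where $w_1,w_2$
are any conjugates of the above word that we choose. Choose them so that
$w_1p_3$ and $p_1w_2$ are positive. Substitute
$$w_1w_2=(w_1p_3)\,(p_2\partial)\,(p_1w_2),$$
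and expand the middle factor into $k$ conjugates by (\ref{pushes}). This does
not change a neighbourhood of $T$. We obtain a fibration $W_k$ which is a fibre
sum of two copies of $W$, each with $c_1^2=-4$, and $k$ copies of the chain
fibration, each with $c_1^2=-2$. So $c_1^2(W_k)=6k$ and $b_+(W_k)=6k+5$. It is
minimal, and it is simply connected because the complement of a fibre in $W$
is. By (\ref{main}) its only basic classes are $\pm K$. The torus $T$ is a
positive bisection, so it may be taken symplectic \cite{BH}.

Put $n=g-2$. The elliptic surface $E(n)$ is the double cover branched over a
curve of bidegree $(4,2n)$. Its second projection has fibres of genus $n-1$,
and restricts on an elliptic fibre to a double cover with four branch points.
Identify that fibre with $T$ over the base, and let $X$ be the symplectic sum
of $W_k$ and $E(n)$ along these tori.

As in \cite{FS}, the two projections combine. Choose normal co-ordinates $x,y$
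in which they factor through $T$ away from the ramification points, and equal
$w^2+x$ and $w^2+y$ near them. On the neck $xy=\varepsilon$ they are joined by
$w^2+x+y$, which has two Lefschetz critical points. So $X$ has a Lefschetz
fibration of genus $2+(n-1)+1=g$.

We have $c_1^2(X)=6k$, and $X$ is simply connected because $W_k$ and
$E(n)\setminus T$ are. Usher \cite{Usher} shows that a symplectic sum along
surfaces of positive genus is minimal if neither summand is a sphere bundle and
neither complement contains an exceptional sphere. So $X$ is minimal. The
product formula for sums along tori \cite{Taubes2} gives, after summing over
rim tori,
$$SW_X=\pm\,SW_{W_k}\cdot(e^T-e^{-T})^n
=\pm(e^K\pm e^{-K})(e^T-e^{-T})^n .$$
The classes $K$ and $T$ of $W_k$ are independent, since $K^2>0$, $T^2=0$ and
$T\neq0$. So $X$ has at least $2n+2\geq4$ basic classes, and its fibration is
indecomposable by (\ref{main}).
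\end{Pf}

\begin{Rmk}
One might hope to extend the theorem of Smith and Stipsicz in another direction,
by bounding the number of summands in terms of the square of a section. No such
bound exists. By (\ref{pushes}), $\partial^2=(p\partial)(p^{-1}\partial)$ is a
product of $k$ conjugates of $p\partial$ for every $k\geq2$. So there are genus
two fibre sums with arbitrarily many non-trivial summands which have sections
of square $-2$.
\end{Rmk}

\end{document}
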